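\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\gfree}{g_{\rm free}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\KG}{\mathrm{KG}}

\begin{document}

\title{Schrijver-type theorems for stable Kneser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kneser hypergraph, stable set, chromatic number, Krasnosel'skii--Schwarz genus}
\subjclass[2020]{05C15, 05C65, 05E45, 55M30, 55N91}

\begin{abstract}
Ziegler conjectured that the $r$-uniform Kneser hypergraph of $k$-subsets of an $n$-cycle keeps its chromatic number when only the $r$-stable subsets are retained. We prove this for every prime $r$, provided $n-rk$ is not a positive multiple of $r(r-1)$, and deduce many cases with composite $r$. For $s$-stable subsets with $s<r$ we prove the corresponding conjecture of Meunier for all prime $r$ without exceptions, and for arbitrary $r$ when $n\ge (r-1)^3$.
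\end{abstract}

\maketitle

\section{Introduction}

This paper is about hypergraph analogues of Schrijver's theorem~\cite{schr1978}, by which the Kneser graph has the same chromatic number as its subgraph of stable sets.

We begin with the definitions. A subset of the cycle $Z_n$ is \emph{$s$-stable} if any two of its elements are at cyclic distance at least $s$. The vertices of the hypergraph $\KG^r_s(n,k)$ are the $s$-stable $k$-subsets of $Z_n$, and its edges are the collections of $r$ pairwise disjoint vertices. A coloring is \emph{proper} if no edge is monochromatic. We always assume $r\ge 2$, $k\ge 1$, $n\ge rk$, and write
$$
n-rk=t(r-1)+m,\qquad 0\le m\le r-2 .
$$
The formula in question is
\begin{equation}
\label{formula}
\chi(\KG^r_s(n,k))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil=t+2 .
\end{equation}
For $s=1$ it is the theorem of Alon, Frankl and Lov\'asz~\cite{afl1986}, so only the lower bound is at issue for larger $s$. It was conjectured for $s=r$ by Ziegler~\cite{zie2002} and by Alon, Drewnowski and {\L}uczak~\cite{adl2009}, and for all $s\le r$ as a part of a conjecture of Meunier~\cite{meu2011}.

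The case $s=r=2$ is Schrijver's theorem, and in~\cite{adl2009} it was extended to $s=r=2^a$. For $s<r$, Frick~\cite{frick2020} proved~(\ref{formula}) when $s=2$, when $r>6s-6$ is a prime power, and in some cases with $s=3$. Recent accounts, along with results on the range $s>r$ that we do not consider, are given in~\cite{dan2025,cpz2026}. As far as we know, for odd $s=r$ the formula has been available only in degenerate cases and for small values of the parameters.

Our first theorem proves Ziegler's conjecture for prime $r$ outside one residue class of $n$ modulo $r(r-1)$.

\begin{thm}
\label{prime}
Let $r$ be a prime, and assume that $n-rk$ is not a positive multiple of $r(r-1)$. Then~(\ref{formula}) holds for $s=r$. In particular, it holds whenever $r$ does not divide $n$.
\end{thm}

The reduction from~\cite{adl2009} carries this over to composite $r$.

\begin{cor}
\label{composite}
Let $r\ge 2$ be arbitrary. Then~(\ref{formula}) holds for $s=r$ if $t$ and $r$ have no common odd prime divisor. It also holds for every $t$ if $m\ge (r-1)/2$.
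\end{cor}

The next theorem shows that the arithmetic conditions can be dropped when the stability is lowered by one. It settles Meunier's conjecture in the range $s<r$ for prime $r$, and leaves only finitely many cases for any other $r$.

\begin{thm}
\label{below}
Let $s<r$. If $r$ is the product of a prime and a power of two (possibly $2^0$), then~(\ref{formula}) holds for all $n\ge rk$. For arbitrary $r$ it holds for all $n\ge\max\{rk,(r-1)^3\}$.
\end{thm}

We make no claim about the cases excluded above. The condition in Theorem~\ref{prime} is really used: when $r$ divides $n$, a circle action that is needed in the proof acquires additional isotropy.

The plan of the proofs is borrowed from Karasev's paper on rays~\cite{kar2011}. There the Krasnosel'skii--Schwarz genus of a space of solutions is estimated from below by equivariant cohomology, and the singular solutions are then discarded because they can be covered by too few inessential sets. Here the solutions are $r$-tuples of disjoint stable sets. We organize them in a space $L_N$, where $N=n-rk$, and a proper coloring gives a cover of $L_N$ by inessential sets. In Theorem~\ref{below} one spare unit of genus is spent on discarding the tuples that use a forbidden point. Most of the work is in the lower bound for the genus of $L_N$. A shelling argument (Lemma~\ref{conn}) gives connectivity that is one less than needed, and the rotation of the cycle recovers the missing unit (Lemma~\ref{circle}).

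\section{Facts from topology}

Let $p$ be an odd prime. We use \v{C}ech cohomology with coefficients in $Z_p$, and $H^*_G$ is the equivariant cohomology of Borel; see~\cite{bre1972,hsiang1975}. For a map $P\to J$, the symbol $H^*(J,P)$ denotes the cohomology of its mapping cylinder relative to $P$. We say that a class \emph{vanishes on} a space if its pullback to this space is zero.

The algebra $H^*(BZ_p)$ is one-dimensional in every degree, and multiplication by the generator $u\in H^2(BZ_p)$ is injective. A nonzero class of degree $j$ vanishes on every free $Z_p$-complex of dimension less than $j$, and does not vanish on a $(j-1)$-connected $Z_p$-complex. By the Vietoris--Begle theorem, a surjection of compact metric spaces whose fibers are products of simplices induces an isomorphism in cohomology. If it is equivariant, the same is true in equivariant cohomology.

Put $G=S^1\times Z_p$, where $S^1=\mathbb R/\mathbb Z$, and let $g$ generate $Z_p$. The subgroups of order $p$ in $G$ are the one in $S^1$ and the groups $H_a$ generated by $(-a/p,g)$, for $a=0,\ldots,p-1$. The following lemma is a variation on Borel's localization argument.

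\begin{lem}
\label{circle}
Let $P\to J$ and $X\to J$ be $G$-maps of compact metric spaces, and let $\Sigma\subseteq X$ be closed and invariant. Assume that
\begin{enumerate}
\item $H^j(J,P)=0$ for $j<d$;
\item $\dim X\le d$, and the stabilizers of the points of $X\setminus\Sigma$ are finite of order prime to $p$;
\item every class in $H^d_G(J)$ that vanishes on $P$ also vanishes on $\Sigma$.
\end{enumerate}
Then every class in $H^d_{Z_p}(J)$ that vanishes on $P$ also vanishes on $X$.
\end{lem}

\begin{proof}
Such a class $\xi$ comes from $H^d_{Z_p}(J,P)$. The circle acts trivially on $H^d(J,P)$. Hence by (1) and the Leray--Serre spectral sequence, both $H^d_G(J,P)$ and $H^d_{Z_p}(J,P)$ are identified with $H^d(J,P)^{Z_p}$. So $\xi$ is the restriction of a class $\delta\in H^d_G(J)$ that vanishes on $P$. By (3), the pullback of $\delta$ to $X$ comes from $H^d_G(X,\Sigma)$.

The stabilizers outside $\Sigma$ have trivial cohomology modulo $p$, so the latter group equals $H^d(X/G,\Sigma/G)$. By the slice theorem, $X\setminus\Sigma$ is locally the product of an interval and a slice. The slices therefore have dimension at most $d-1$, and so do their quotients by finite groups. Thus $\dim (X\setminus\Sigma)/G\le d-1$ and $H^d_G(X,\Sigma)=0$. It follows that $\delta$, and with it $\xi$, vanishes on $X$.
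\end{proof}

We also need a particular subspace of a torus. Let $T_N=(\mathbb R/\mathbb Z)^p$, where $(\sigma,g^i)\in G$ acts by $(y_j)\mapsto(y_{j+i}+N\sigma)$, with indices modulo $p$. Multiplication by $N$ is a $G$-map $T_1\to T_N$. The circle acts freely on $T_1$, and $T_1/S^1=W/\Lambda$, where $W=\{y\in\mathbb R^p:\sum y_j=0\}$ and $\Lambda$ is the orthogonal projection of $\mathbb Z^p$ to $W$.

\begin{defn}
Let $V\subset W$ be the Voronoi cell of the lattice $\Lambda$ centered at $0$, and let $\Gamma$ be the image of $\partial V$ in $W/\Lambda$. Triangulate $\Gamma$ invariantly, so that the finitely many $Z_p$-fixed points are vertices. Denote by $Z\subset T_1$ the preimage of $\Gamma$, and by $Z^{(i)}$ the preimage of its $i$-skeleton.
\end{defn}

We have $\dim\Gamma=p-2$, $\dim Z=p-1$ and $\dim Z^{(i)}\le i+1$. Since $Z$ misses the diagonal of $T_1$, the group $Z_p$ acts freely on $Z$. It also acts freely on the $(p-2)$-sphere $\partial V$.

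\begin{lem}
\label{torus}
For every nonempty finite free $Z_p$-complex $Y$ there is a $Z_p$-map from $Y^+=\partial V*Y*Z_p$ to $Z*Y$.
\end{lem}

\begin{proof}
The projection $\mathbb R^p\to T_1$ gives a $Z_p$-map $\iota:\partial V\to Z$. Forgetting the action, we have $Z\cong S^1\times\Gamma$. The first component of $\iota$ extends over $V$, and the second is the attaching map of the top cell of the torus $W/\Lambda=\Gamma\cup V$. The top cell of a torus splits off after one suspension, so the suspension of $\iota$ is null-homotopic. Hence $\iota*\mathrm{id}:\partial V*Y\to Z*Y$ is null-homotopic. The space $Y^+$ consists of $p$ cones over $\partial V*Y$. Extend the map over one of them, and over the others by equivariance.
\end{proof}

If $Y$ is $(e-2)$-connected of dimension $e-1$, then $Y^+$ is $(e+p-2)$-connected of dimension $e+p-1$.

\section{Topology of the spaces of loops}

\begin{defn}
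A \emph{state} is a vector $y\in\mathbb Z^p$ whose coordinates are pairwise distinct modulo $p$. The set $\mathcal Y$ of states is ordered coordinatewise. The \emph{rank} of a state is the integer $\rk y=\frac1p\sum_{j=1}^p(y_j-j)$. For an integer $c$, we write $y+c$ for the state with coordinates $y_j+c$.
\end{defn}

\begin{defn}
For $N\ge 1$, let $C_N$ be the space of nondecreasing right-continuous functions $f:\mathbb R\to\mathcal Y$ with $f(\tau+1)=f(\tau)+N$, with the $L^1$ metric on $[0,1]$. Put $M_N=C_N/(p\mathbb Z)^p$, where the lattice acts by adding constants. Let $L_N$ be the set of reductions modulo $p$ of the functions in $C_N$. The distance in $L_N$ is the measure of the set of $\tau\in[0,1]$ at which two functions differ.
\end{defn}

One may think of $p$ runners who at each moment occupy $p$ different lanes, and who each move through at most $N$ lanes per lap.

The group $G$ acts on $M_N$ and on $L_N$ by $(f_j(\tau))\mapsto(f_{j+i}(\tau+p\sigma))$. Its subgroup $Z_p$ acts freely. The reduction $\pi:M_N\to L_N$ is a $G$-map, and so is
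$$
\varphi:M_N\to T_N,\qquad \varphi_j(f)=\frac1p\int_0^1f_j(\tau)\,d\tau .
$$

Let $K_N$ be the simplicial complex whose vertices are the states modulo the shift $y\mapsto y+N$, and whose simplices correspond to the chains of $\mathcal Y$ invariant under this shift. It is locally finite. The lengths of time that $f\in C_N$ spends in its states are the barycentric coordinates of a point of $K_N$, and they determine $f$ up to a translation of $\tau$. Together with $\int_0^1f_1$, they give a homeomorphism $C_N\cong K_N\times\mathbb R$. In particular, $M_N$ is a compact polyhedron and $L_N$ is compact.

Every jump of $f$ increases the rank, so there are at most $N$ jumps per period. Fixing the sequence of values and a lower bound for the time between jumps, we represent $L_N$ as a countable union of compact sets that embed in $\mathbb R^N$. Hence $\dim L_N\le N$.

The next lemma is the combinatorial part of the argument. We add vertices one at a time, as in the Morse theory of Bestvina and Brady~\cite{bb1997}, and study their links by lexicographic shelling~\cite{bj1980}.

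\begin{lem}
\label{conn}
The space $C_N$ is $(N-2)$-connected.
\end{lem}

\begin{proof}
We prove this for $K_N$, and may assume $N\ge 2$.

\emph{Elementary steps.} For a state $x$ and a nonempty set $S$ of residues modulo $p$, define the state $x^S$ as follows. Each coordinate with residue in $S$ is increased to the next integer with residue in $S$, and the other coordinates stay. Then $\rk x^S=\rk x+1$.

For $x<z$, let $U(x,z)$ be the set of residues of those $x_j$ for which $z_j>x_j$. This is also the set of residues of the corresponding $z_j$, and therefore $x^{U(x,z)}\le z$. In particular, if $\rk z=\rk x+1$, then $z=x^{U(x,z)}$. For $x<w<z$ we have $U(x,z)=U(x,w)\cup U(w,z)$.

\emph{The order of the vertices.} Put $\lambda_j(x)=x_j-j-\rk x$. These integers have zero sum and do not change under $x\mapsto x+1$. The states with all $\lambda_j\ge0$ span a single simplex of $K_N$. For $h=1,2,\ldots$ in turn, we add the states with $\min_j\lambda_j=-h$. For a state with $\min_j\lambda_j\ge-h$ put
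$$
b(x)=\{j:\lambda_j(x)=-h\}.
$$
We take the nonempty proper subsets $B$ of $\{1,\ldots,p\}$ in order of nondecreasing size. For each $B$, we add the finitely many vertices of the layer $\Pi=\{x: b(x)=B\}$ in order of their ranks, choosing representatives with ranks in $\{0,\ldots,N-1\}$. At every moment we consider the induced subcomplex of $K_N$. It suffices to show that the link of each new vertex is $(N-3)$-connected.

Let $\Omega$ be the set of states present before the layer $\Pi$, and let $y\in\Pi$ be the new vertex. Call a state $w$ with $y<w<y+N$ \emph{allowed} if $w\in\Omega$, or if $w\in\Pi$ and $\rk w\ge N$. The link of $y$ is the order complex of the set of allowed states.

Since $B$ is nonempty and proper, there are $\alpha\in B$ and $\beta\notin B$ such that $y_\beta\equiv y_\alpha+1\pmod p$. The equality $\lambda_\beta(y)=\lambda_\alpha(y)+1$ would imply $\beta\equiv\alpha\pmod p$. Hence
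\begin{equation}
\label{gap}
\lambda_\beta(y)\ge-h+2 .
\end{equation}
Let $\kappa$ be the residue of $y_\beta$. Fix a linear order on the sets of residues in which larger sets come first and, among sets of equal size, those without $\kappa$ come first.

\emph{The first step of an interval.} Let $x<z$ be allowed states or endpoints $y$, $y+N$, with $\rk z-\rk x\ge2$, and put $U=U(x,z)$. We define an allowed state $\nu(x,z)<z$ of the form $x^S$.

If $z_j>x_j$, then $\lambda_j(x^U)\ge\lambda_j(x)$. If $z_j=x_j$, then $\lambda_j(x^U)\ge\lambda_j(z)+1>-h$. Thus $\min_j\lambda_j(x^U)\ge-h$ and $b(x^U)\subseteq b(x)$. It follows that $x^U$ is allowed, except possibly when $x=y$ and $b(y^U)=B$. If $x^U$ is allowed, put $\nu(x,z)=x^U$.

Otherwise $x=y$, and the coordinate $\alpha$ increases by exactly one in $y^U$, so $\kappa\in U$. In this case put $\nu(y,z)=y^{U\setminus\{\kappa\}}$. This state differs from $y^U$ in two coordinates: $\beta$ stays, and $\alpha$ increases by at least $2$ and at most $p$. Since $\lambda_\alpha(z)\ge\lambda_\alpha(y)$, we have $z_\alpha\ge y_\alpha+2$. The residue of $z_\alpha$ either lies in $U\setminus\{\kappa\}$, or equals $\kappa$, in which case $z_\alpha>y_\alpha+p$. In both cases $\nu(y,z)\le z$. By~(\ref{gap}), all $\lambda_j(\nu(y,z))$ are at least $-h$, and $b(\nu(y,z))\subseteq B\setminus\{\alpha\}$. So $\nu(y,z)\in\Omega$ is allowed.

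By construction, $\nu(x,z)$ depends only on $x$ and $U(x,z)$. Every state $x^S\le z$ has $S\subseteq U$, so $\nu(x,z)$ corresponds to the first set $S$ for which $x^S$ is allowed and $x^S\le z$.

\emph{The shelling.} The existence of $\nu$ shows that all maximal chains have the form $y=w_0<w_1<\dots<w_N=y+N$, where $w_i=w_{i-1}^{S_i}$. Order them lexicographically by $(S_1,\ldots,S_N)$. Let $w'$ precede $w$. Let $i$ be the first index with $w'_i\ne w_i$, and let $l>i$ be the first index with $w'_l=w_l$.

Suppose that $w_j=\nu(w_{j-1},w_{j+1})$ for all $j$ with $i\le j<l$. For $j>i$ we have $w_{j-1}\neq y$, so this means $S_j=S_j\cup S_{j+1}$. Thus $S_{i+1}\supseteq\dots\supseteq S_l$, and $U(w_{i-1},w_l)=U(w_{i-1},w_{i+1})$. Hence $w_i=\nu(w_{i-1},w_l)$, which is impossible because $S'_i$ precedes $S_i$ and $w'_i\le w_l$.

So for some $j$ with $i\le j<l$, replacing $w_j$ by $\nu(w_{j-1},w_{j+1})$ gives an earlier maximal chain. It differs from $w$ in the single element $w_j$, which does not belong to $w'$. This is the shelling condition. The link is therefore a nonempty pure shellable complex of dimension $N-2$, and is $(N-3)$-connected.
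\end{proof}

\begin{lem}
\label{fibers}
The maps $\varphi$ and $\pi$ have the following properties.
\begin{enumerate}
\item $H^j(T_N,M_N)=0$ for $j<N$.
\item If $N>p$, then $L_{N-p}\subseteq L_N$. For $\gamma\in L_{N-p}$ and $y\in T_N$, the set $\pi^{-1}(\gamma)\cap\varphi^{-1}(y)$ is a nonempty product of simplices.
\item Let $p\nmid N$ and $H=H_a$ with $a\ne0$. Then $\varphi:M_N^H\to T_N^H$ is onto and its fibers are simplices. If $\gamma$ and $y$ in (2) are fixed by $H$, then the $H$-fixed points of $\pi^{-1}(\gamma)\cap\varphi^{-1}(y)$ form a nonempty simplex.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\varphi$ is covered by a map $C_N\to\mathbb R^p$ that commutes with the deck transformations. By Lemma~\ref{conn}, the pair $(\mathbb R^p,C_N)$ has no homology in degrees less than $N$. The Cartan--Leray spectral sequence gives (1).

Consider the nondecreasing functions $h:\mathbb R\to\mathbb Z$ with $h(\tau+1)=h(\tau)+l$, where $l\ge1$. They are parametrized by the times $\tau_1\le\dots\le\tau_l\le\tau_1+1$ at which $h$ reaches $1,\ldots,l$, and $\int_0^1h=l-\sum\tau_i$. So the functions with a prescribed integral form a nonempty simplex.

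For (2), let $\bar f_j$ be an integer lift of $\gamma_j$ all of whose jumps belong to $\{1,\ldots,p-1\}$. Then $\bar f_j(\tau+1)=\bar f_j(\tau)+N-pl_j$, and $l_j\ge1$ because $\gamma\in L_{N-p}$. The lifts of $\gamma$ to $C_N$ are exactly the functions $(\bar f_j+ph_j)$, where $h_j$ is as above with $l=l_j$. Prescribing $\varphi$ fixes each $\int_0^1h_j$ modulo $1$, and after factoring out the lattice we may fix it as a real number. This proves (2).

A point of $M_N$ is fixed by $H$ if and only if $f_{j+1}=f_j+aN$ for all $j$, up to additive constants divisible by $p$. Such a point is determined by $f_1$, and every $f_1$ occurs because $aN$ is invertible modulo $p$. Likewise, the fixed points of $L_{N-p}$ and $T_N$ are determined by their first coordinates, through $\gamma_{j+1}=\gamma_j+aN$ and $y_{j+1}=y_j+aN/p$. So (3) follows from the same description applied to one coordinate.
\end{proof}

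\section{The genus of $L_N$}

\begin{defn}
An invariant subset of a free $Z_p$-space $X$ is \emph{inessential} if it admits a $Z_p$-map to $Z_p$. The \emph{genus} $\gfree(X)$ is the smallest size of a cover of $X$ by open inessential sets (see~\cite{schw1966,kar2011}).
\end{defn}

If $X$ is compact and $\gfree(X)\le N$, then a partition of unity gives a $Z_p$-map from $X$ to the join $Z_p^{*N}$.

\begin{lem}
\label{genus}
If $p\nmid N$, then $\gfree(L_N)\ge N+1$.
\end{lem}

\begin{proof}
We prove the following statement for all $N\ge 1$ not divisible by $p$.

\smallskip
$(*)$ \emph{Let $e\ge1$, let $d=N+e$ be even, and let $Y$ be an $(e-2)$-connected finite free $Z_p$-complex of dimension $e-1$. Then $u^{d/2}$ does not vanish on $L_N*Y$.}
\smallskip

This implies the lemma. Indeed, take $Y=Z_p^{*e}$ with $e$ of the required parity. If $\gfree(L_N)\le N$, then $L_N*Y$ maps equivariantly to $Z_p^{*d}$, which has dimension $d-1$, contrary to $(*)$.

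We use induction on $N$. Suppose that $u^{d/2}$ vanishes on $L_N*Y$, and let the circle act trivially on $Y$. Put
$$
L'=L_{N-p},\quad Z'=Z\quad\text{if } N>p;\qquad L'=\emptyset,\quad Z'=Z^{(N-1)}\quad\text{if } N<p .
$$
Let $X=L'*Z'*Y$. In both cases $\dim X\le d$. We claim that $u^{d/2}$ vanishes on $X$.

Let $Q=\pi^{-1}(L')\subseteq M_N$, and let $P$ be the double mapping cylinder of $L'\leftarrow Q\hookrightarrow M_N$. The map $\pi$ extends to a $G$-map $P\to L_N$, so $u^{d/2}$ vanishes on $P*Y$. The join $J=L'*T_N$ is the double mapping cylinder of $L'\leftarrow L'\times T_N\to T_N$. Thus the maps $(\pi,\varphi)$ on $Q$ and $\varphi$ on $M_N$ define a $G$-map $P\to J$. Multiplication by $N$ on $Z'$ defines a $G$-map $X\to J*Y$. We check the assumptions of Lemma~\ref{circle} for the maps $P*Y\to J*Y$ and $X\to J*Y$, with
$$
\Sigma=Y\cup X^{H_1}\cup\dots\cup X^{H_{p-1}} .
$$

(1) The map $P\to J$ factors through the double mapping cylinder $\bar P$ of $L'\leftarrow Q\to T_N$. By excision, $H^*(\bar P,P)=H^*(T_N,M_N)$. By Lemma~\ref{fibers}(2) and the Vietoris--Begle theorem, $\bar P\to J$ is an isomorphism in cohomology. So Lemma~\ref{fibers}(1) gives $H^j(J,P)=0$ for $j<N$. Since $Y$ is $(e-2)$-connected, the K\"unneth formula gives $H^j(J*Y,P*Y)=0$ for $j<d$.

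(2) The element $1/p\in S^1$ acts on $L'$ by adding $N$ to all values. It has no fixed points there, because $p\nmid N$, and it has none in $Z'$. The group $H_0=Z_p$ acts freely on $X$. Therefore a point of $X\setminus Y$ has a finite stabilizer, and if its order is divisible by $p$, then it contains some $H_a$ with $a\ne0$.

(3) The $p$ closed invariant sets that make up $\Sigma$ are pairwise disjoint, since any two distinct groups $H_a$ generate a group containing $1/p\in S^1$, and no $H_a$ has fixed points in $Y$. Let $\delta\in H^d_G(J*Y)$ vanish on $P*Y$. Then it vanishes on $Y$. For $H=H_a$ with $a\ne0$, the map $P^H\to J^H$ is onto and its fibers are simplices, by Lemma~\ref{fibers}(3). So it is an isomorphism in $G$-equivariant cohomology, and $\delta$ vanishes on $J^H=(J*Y)^H$. Hence $\delta$ vanishes on $X^H$, and so on $\Sigma$.

Now Lemma~\ref{circle} shows that $u^{d/2}$ vanishes on $X$, as claimed.

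If $N>p$, then by Lemma~\ref{torus} there is a $Z_p$-map $L_{N-p}*Y^+\to X$. This contradicts $(*)$ for $N-p$, with $e+p$ in place of $e$.

If $N<p$, consider the complement of $X=Z^{(N-1)}*Y$ in $Z*Y$. It maps equivariantly to the complement of the $(N-1)$-skeleton in $\Gamma$. The latter is empty if $N=p-1$, and otherwise retracts equivariantly to the dual complex, which is free and has dimension at most $p-2-N$. So a generator $\xi\in H^{p-1-N}(BZ_p)$ vanishes on this complement, while $u^{d/2}$ vanishes on a neighborhood of $X$. Hence $u^{d/2}\xi$ vanishes on $Z*Y$, and by Lemma~\ref{torus} it vanishes on $Y^+$. But this is a nonzero class of degree $e+p-1$, and $Y^+$ is $(e+p-2)$-connected, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{prime}}

For $D\subseteq Z_n$, denote by $\KG^r_r(n,k;D)$ the subhypergraph of $\KG^r_r(n,k)$ induced by the sets disjoint from $D$.

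\begin{lem}
\label{cover}
Let $p$ be an odd prime and $n=pk+N$, where $N\ge1$ and $p\nmid N$. If $\KG^p_p(n,k;D)$ has a proper coloring with $c\ge 1$ colors, then
$$
(c-1)(p-1)+|D|\ge N+1 .
$$
\end{lem}

\begin{proof}
For $\gamma\in L_N$, let $A_j(\gamma)$ be the set of integers $x$ such that $\gamma_j\equiv x\pmod p$ almost everywhere on $[\frac{x-1}n,\frac xn]$. Since $n\equiv N\pmod p$, this set is $n$-periodic, and we regard it as a subset of $Z_n$. The sets $A_1(\gamma),\ldots,A_p(\gamma)$ are pairwise disjoint, and the condition $x\in A_j(\gamma)$ is closed in $\gamma$.

We first show that each $A_j(\gamma)$ contains a $p$-stable $k$-set. Lift $\gamma$ to $f\in C_N$ and put $h(x)=x-f_j(x/n)$ for integer $x$. Then $h(x+1)\le h(x)+1$ and $h(x+n)=h(x)+pk$. For $i\in\mathbb Z$, let $x_i$ be the least $x$ with $h(x)\ge pi$. We must have $h(x_i-1)=pi-1$ and $h(x_i)=pi$. Hence $f_j$ equals $x_i-pi$ on the whole interval $[\frac{x_i-1}n,\frac{x_i}n]$, and $x_i\in A_j(\gamma)$. Moreover,
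$$
x_{i+1}-x_i=p+f_j(x_{i+1}/n)-f_j(x_i/n)\ge p,\qquad x_{i+k}=x_i+n .
$$
So the points $x_i$ form a $p$-stable $k$-subset of $Z_n$.

Next we construct a cover of $L_N$. For $x\in D$, the $p$ compact sets $\{\gamma:x\in A_j(\gamma)\}$ are disjoint and are permuted cyclically by $Z_p$. Their union has an open inessential neighborhood $U_x$.

For a color $i$, let $d_{ij}(\gamma)$ be the distance from $\gamma$ to the closed set of those $\gamma'$ for which $A_j(\gamma')$ contains a set of color $i$. If this closed set is empty, put $d_{ij}=1$. For $1\le i\le c-1$ and $1\le l\le p-1$, let $U_{i,l}$ consist of those $\gamma$ for which there is an $l$-element set $I$ of indices with
$$
d_{ij}(\gamma)<d_{ij'}(\gamma)\quad\text{for all } j\in I,\ j'\notin I .
$$
The set $U_{i,l}$ is open. On it the set $I$ is unique and locally constant, and $Z_p$ acts freely on the $l$-element sets. So $U_{i,l}$ is inessential.

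Suppose that some $\gamma$ belongs to none of the sets $U_x$ and $U_{i,l}$. Then each $A_j(\gamma)$ avoids $D$, and therefore contains a colored set. For $i<c$ the number $d_{ij}(\gamma)$ does not depend on $j$. It is positive, since otherwise there would be $p$ disjoint sets of color $i$. Thus every $A_j(\gamma)$ contains a set of color $c$, which is impossible as well.

We have covered $L_N$ by $(c-1)(p-1)+|D|$ open inessential sets, and Lemma~\ref{genus} gives the inequality.
\end{proof}

Now we prove the theorem. Note that $\KG^r_s(n,k)$ is a subhypergraph of $\KG^r_s(n+1,k)$. The case $r=2$ is Schrijver's theorem. The case $t=0$ is trivial for every $r$, since the residue classes modulo $r$ form an edge of $\KG^r_r(rk,k)$.

Let $r=p$ be odd and $t\ge1$. Put $N=t(p-1)$ if $p\nmid t$, and $N=t(p-1)+1$ if $p\mid t$. In both cases $p\nmid N$, and the assumption of the theorem gives $pk+N\le n$. A proper coloring of $\KG^p_p(n,k)$ with $c$ colors restricts to $\KG^p_p(pk+N,k)$. By Lemma~\ref{cover} with $D=\emptyset$, we obtain $(c-1)(p-1)>t(p-1)$, that is, $c\ge t+2$.

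\section{Proof of Corollary~\ref{composite}}

We use the reduction from~\cite{afl1986,adl2009} in the following form.

\begin{lem}
\label{product}
Let $r=r_1r_2$ with $r_1,r_2\ge 2$. If neither $\KG^{r_1}_{r_1}(n_1,k)$ nor $\KG^{r_2}_{r_2}(n,n_1;D)$ has a proper coloring with $c$ colors, then $\KG^r_r(n,k;D)$ has none.
\end{lem}

\begin{proof}
Color $\KG^r_r(n,k;D)$ with $c$ colors. Let $A$ be an $r_2$-stable $n_1$-subset of $Z_n$ disjoint from $D$. The subsets of $A$ that are $r_1$-stable in the cyclic order of $A$ are $r$-stable in $Z_n$. So $A$ contains $r_1$ disjoint $r$-stable $k$-sets of one color, and we give this color to $A$. Some $r_2$ disjoint sets $A$ receive the same color, and together they contain a monochromatic edge.
\end{proof}

Fix $t\ge1$. Call an integer $\varepsilon\ge 0$ \emph{sufficient for $r$} if
$$
\chi\bigl(\KG^r_r(rk+t(r-1)+\varepsilon,\,k)\bigr)\ge t+2\quad\text{for all }k .
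$$
By Schrijver's theorem and Theorem~\ref{prime}, the value $0$ is sufficient for $2$ and for the primes that do not divide $t$, and the value $1$ is sufficient for the other primes.

Let $\varepsilon_1$ be sufficient for $r_1$, and $\varepsilon_2$ for $r_2$. Apply Lemma~\ref{product} with $c=t+1$, $D=\emptyset$ and
$$
n_1=r_1k+t(r_1-1)+\varepsilon_1,\qquad n=r_2n_1+t(r_2-1)+\varepsilon_2 .
$$
It shows that $r_2\varepsilon_1+\varepsilon_2$ is sufficient for $r_1r_2$. In particular, $0$ is sufficient for $r$ when $r$ and $t$ have no common odd prime divisor. This is the first assertion.

For the second, we show by induction on the number of prime factors that $(b-1)/2$ is sufficient for every odd $b\ge 3$. For primes this follows from the above. If it holds for $r_2=b$ and $r_1=p$ is an odd prime, then $b+(b-1)/2\le(pb-1)/2$ is sufficient for $pb$. Finally, let $r=2^ab$ with odd $b\ge 3$. Taking $r_1=2^a$ and $r_2=b$ if $a\ge 1$, we see that $(b-1)/2\le(r-1)/2$ is sufficient for $r$.

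\section{Proof of Theorem~\ref{below}}

It is enough to consider $s=r-1$ and $t\ge1$.

Let $r=2^ap$ with $p$ prime. By Corollary~\ref{composite}, we may assume that $p$ is odd and divides $t$. By monotonicity in $n$, we may assume that $n=rk+t(r-1)$. Insert one new point in the cycle $Z_n$, and let $D\subset Z_{n+1}$ consist of this point. Put
$$
r_1=2^a,\qquad n_1=r_1k+t(r_1-1),\qquad N=t(p-1)+1 .
$$
Then $n+1=pn_1+N$ and $p\nmid N$. By Lemma~\ref{cover}, a proper coloring of $\KG^p_p(n+1,n_1;D)$ with $c$ colors satisfies $(c-1)(p-1)\ge N$, so $c\ge t+2$.

If $a=0$, this hypergraph is $\KG^r_r(n+1,k;D)$. If $a\ge 1$, then $\KG^{r_1}_{r_1}(n_1,k)$ needs $t+2$ colors by Corollary~\ref{composite}, and Lemma~\ref{product} applies. In both cases $\KG^r_r(n+1,k;D)$ needs $t+2$ colors. Its vertices are $(r-1)$-stable subsets of the original cycle, which proves the first assertion.

Now let $r$ be arbitrary and $n\ge(r-1)^3$. Choose $i\in\{0,\ldots,r-1\}$ with $t+i\equiv1\pmod r$. Insert $i(r-1)$ new points in $Z_n$, with at least $r-1$ old points between any two consecutive new points. This is possible because $i(r-1)^2\le n$. For the longer cycle, of length $n'=n+i(r-1)$, Corollary~\ref{composite} gives
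$$
\chi(\KG^r_r(n',k))=t+i+2 .
$$

An $r$-stable subset of the longer cycle that avoids the new points is $(r-1)$-stable in $Z_n$. Indeed, an arc between two of its elements either contains at most one new point, or has at least $r-1$ old points in its interior. So a proper coloring of $\KG^r_{r-1}(n,k)$ with $c$ colors assigns colors to all such subsets. Split the new points into $i$ groups of size $r-1$, and color each remaining vertex of $\KG^r_r(n',k)$ by one of the groups that it meets. No $r$ disjoint sets can meet the same group, so we obtain a proper coloring with $c+i$ colors. Therefore $c\ge t+2$.

\begin{thebibliography}{99}

\bibitem{adl2009}
N.~Alon, L.~Drewnowski, T.~{\L}uczak. Stable Kneser hypergraphs and ideals in $\mathbb N$ with the Nikod\'ym property. // Proc. Amer. Math. Soc., 137, 2009, 467--471.

\bibitem{afl1986}
N.~Alon, P.~Frankl, L.~Lov\'asz. The chromatic number of Kneser hypergraphs. // Trans. Amer. Math. Soc., 298, 1986, 359--370.

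\bibitem{bb1997}
M.~Bestvina, N.~Brady. Morse theory and finiteness properties of groups. // Invent. Math., 129, 1997, 445--470.

\bibitem{bj1980}
A.~Bj\"orner. Shellable and Cohen--Macaulay partially ordered sets. // Trans. Amer. Math. Soc., 260, 1980, 159--183.

\bibitem{bre1972}
G.E.~Bredon. Introduction to compact transformation groups. Academic Press, 1972.

\bibitem{cpz2026}
W.-C.~Chen, A.~Parker, S.~Zerbib. The chromatic number of 3-stable Kneser graphs. // \href{https://arxiv.org/abs/2607.12912}{arXiv:2607.12912}, 2026.

\bibitem{dan2025}
H.R.~Daneshpajouh. On the chromatic number of stable Kneser hypergraphs: verifying the conjecture for new families. // \href{https://arxiv.org/abs/2509.22026}{arXiv:2509.22026}, 2025.

\bibitem{frick2020}
F.~Frick. Chromatic numbers of stable Kneser hypergraphs via topological Tverberg-type theorems. // Int. Math. Res. Not., 2020(13), 4037--4061.

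\bibitem{hsiang1975}
Wu Yi Hsiang. Cohomology theory of topological transformation groups. Springer Verlag, 1975.

\bibitem{kar2011}
R.N.~Karasev. Tverberg-type theorems for intersecting by rays. // Discrete and Computational Geometry, 45, 2011, 340--347.

\bibitem{meu2011}
F.~Meunier. The chromatic number of almost stable Kneser hypergraphs. // J. Combin. Theory Ser. A, 118, 2011, 1820--1828.

\bibitem{schr1978}
A.~Schrijver. Vertex-critical subgraphs of Kneser graphs. // Nieuw Arch. Wisk. (3), 26, 1978, 454--461.

\bibitem{schw1966}
A.S.~Schwarz. The genus of a fibre space. // Amer. Math. Soc. Transl., 55, 1966, 49--140.

\bibitem{zie2002}
G.M.~Ziegler. Generalized Kneser coloring theorems with combinatorial proofs. // Invent. Math., 147, 2002, 671--691.

\end{thebibliography}
\end{document}
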